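\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\renewcommand{\Re}{\mathbb R}
\newcommand{\KK}{\mathbf K}
\newcommand{\K}{\mathcal{K}}
\newcommand{\xx}{\mathbf x}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\vv}{\mathbf v}
\newcommand{\oo}{\mathbf o}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On covering non-separable families of balls in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Finitely many balls of a norm on $\Re^d$ form a non-separable family if every hyperplane that meets their convex hull meets one of the balls. Extending a theorem of A.~W.~Goodman and R.~E.~Goodman, K.~Bezdek and Z.~L\'angi [Discrete Comput. Geom. 56 (2016), 802--813] showed that such a family lies in a ball whose radius is the sum of the radii. In this note we give a simpler proof. We project the balls onto a half-line, apply the map $t\mapsto t^2$, and compare lengths once. This replaces the Goodman--Goodman lemma on intervals and the ordering argument behind it. The same inequality gives a sharper covering radius in terms of the diameter of the family.
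\end{abstract}

\section{Introduction}

We work in $\Re^d$, $d\ge 2$, and write $\oo$ for the origin and $\conv(X)$ for the convex hull of a set $X$. By a convex body we mean a compact convex set that has interior points. The positive homothetic copies of a convex body $\KK$ are the sets $\xx+\tau\KK$ with $\xx\in\Re^d$ and $\tau>0$. A convex body $\KK_0$ with $\KK_0=-\KK_0$ is said to be $\oo$-\emph{symmetric}. Such a body is the unit ball of a norm $\|\cdot\|_{\KK_0}$, in which $\xx+\tau\KK_0$ is the ball with center $\xx$ and radius $\tau$.

Our subject goes back to a question of Erd\H os on circular disks, answered by A.~W.~Goodman and R.~E.~Goodman (\cite{GG}) in 1945. We state their result in the terminology of \cite{BL}.

\begin{defn}\label{defn:NS}
Let $\K=\{\xx_i+\tau_i\KK\ |\ i=1,2,\ldots,n\}$ consist of $n\ge 2$ positive homothetic copies of a convex body $\KK$ in $\Re^d$. We call $\K$ a {\rm non-separable family}, or an {\rm NS-family}, if each hyperplane that meets $\conv\left(\bigcup\K\right)$ also meets $\bigcup\K$. We write $\lambda(\K)$ for the least $\lambda>0$ for which $\bigcup\K$ lies in a translate of $\lambda\left(\sum_{i=1}^n\tau_i\right)\KK$.
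\end{defn}

\begin{thm}[Goodman--Goodman]\label{thm:GG}
Every NS-family $\K$ of circular disks in $\Re^2$ satisfies $\lambda(\K)\le 1$.
\end{thm}

It was conjectured in \cite{GG} that the disk may be replaced by any convex body. Bezdek and L\'angi disproved this using triangles, and confirmed it for the balls of every norm (\cite[Theorem~4]{BL}).

\begin{thm}[Bezdek--L\'angi]\label{thm:main}
Let $d\ge2$ and $n\ge2$, let $\KK_0$ be an $\oo$-symmetric convex body in $\Re^d$, and let $\K=\{\xx_i+\tau_i\KK_0\ |\ i=1,2,\ldots,n\}$ be an NS-family. Put
\[
\tau=\sum_{i=1}^n\tau_i\qquad\text{and}\qquad \xx=\frac{1}{\tau}\sum_{i=1}^n\tau_i\xx_i .
\]
Then $\bigcup\K\subseteq\xx+\tau\KK_0$. In particular, $\lambda(\K)\le1$.
\end{thm}

The proof in \cite{BL} projects the family onto a line and applies a version of a lemma of \cite{GG} on intervals. That lemma is proved by sorting the intervals by their left endpoints, bounding the position of each one in terms of the lengths of its predecessors, and evaluating the resulting double sum. According to Akopyan, Balitskiy and Grigorev \cite{ABG}, the same reduction to the lemma was F.~Petrov's intended solution to a contest problem of 2001. It is also the argument used in the recent papers \cite{BL24} and \cite{BL25}, and it is the simplest earlier proof known to us. A different approach, for disks in the Euclidean plane, is due to Bezdek and Litvak \cite{BeLi}, and a spherical analogue is due to Polyanskii \cite{Po}.

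In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} without the lemma, and without any ordering or induction. We keep the center $\xx$, which comes from \cite{GG}, and we test one direction at a time, as Petrov and \cite{BL} do. The new step is to \emph{square} the projected intervals, after which it is enough to know that intervals covering a segment are together at least as long as the segment. In Section~\ref{sec:diameter} we read off from the same inequality a refinement of Theorem~\ref{thm:main}.

For bodies that are not centrally symmetric, the following question from \cite{BL} appears to be still open, and we do not address it.

\begin{prob}[Bezdek--L\'angi]
How large can $\lambda(\K)$ be for an NS-family $\K$ of positive homothetic copies of a convex body in $\Re^d$?
\end{prob}

The supremum is at most $\frac{d+1}{2}$ by \cite{ABG}, and Lian, Xue and Yuan \cite{LXY} have shown that it exceeds $1.063$ already for $d=2$.

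\section{A proof of Theorem~\ref{thm:main} by squaring intervals}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since a convex body is an intersection of closed halfspaces, it suffices to show that no non-constant affine function $f:\Re^d\to\Re$ has a larger maximum on $\bigcup\K$ than on $\xx+\tau\KK_0$. After multiplying $f$ by a positive number and adding a constant, we may assume that its linear part maps $\KK_0$ onto $[-1,1]$, and that its minimum on $\bigcup\K$ is $0$. Let $w$ be its maximum on $\bigcup\K$.

The members of $\K$ are mapped by $f$ onto the intervals $[f(\xx_i)-\tau_i,\,f(\xx_i)+\tau_i]$, whose union is $[0,w]$ by non-separability. Hence the squared intervals $[(f(\xx_i)-\tau_i)^2,\,(f(\xx_i)+\tau_i)^2]$, of lengths $4\tau_if(\xx_i)$, cover $[0,w^2]$. Comparing lengths, we obtain
\begin{equation}\label{eq:key}
w^2\ \le\ \sum_{i=1}^n4\tau_if(\xx_i)\ =\ 4\tau f(\xx)\ \le\ \bigl(f(\xx)+\tau\bigr)^2 .
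\end{equation}
As $f(\xx)\ge0$, it follows that $w\le f(\xx)+\tau$, and this is the maximum of $f$ on $\xx+\tau\KK_0$.
\end{proof}

\begin{rem}
Comparing lengths before squaring gives $w\le2\tau$. This is the classical width estimate for non-separable families (see Hadwiger \cite{Ha} and \cite[Lemma~1]{BL}), and it carries no information on where to put the covering ball. After squaring, the length of an interval is four times the product of its radius and its midpoint, so the total length locates the weighted center $\xx$. Squaring amounts to measuring the intervals with $2t\,dt$ instead of $dt$. The general idea of choosing a non-uniform measure to suit a covering problem is an old one, familiar from Tarski's plank problem for the disk (see the survey \cite{Ve}).
\end{rem}

\section{Upper bounding $\lambda(\K)$ in terms of the diameter}\label{sec:diameter}

The lemma on intervals used in \cite{BL} gives $f(\xx)\ge w-\tau$. The first two steps of (\ref{eq:key}) give $f(\xx)\ge\frac{w^2}{4\tau}$, which is stronger unless $w=2\tau$. This has the following consequence.

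\begin{thm}\label{thm:diameter}
Under the assumptions of Theorem~\ref{thm:main}, let $D$ be the diameter of $\bigcup\K$ in the norm $\|\cdot\|_{\KK_0}$. Then $D\le2\tau$ and
\begin{equation}\label{eq:diameter}
\bigcup\K\subseteq\xx+\left(D-\frac{D^2}{4\tau}\right)\KK_0 .
\end{equation}
Consequently,
\[
\frac{D}{2\tau}\ \le\ \lambda(\K)\ \le\ 1-\left(1-\frac{D}{2\tau}\right)^2 ,
\]
and $\lambda(\K)=1$ holds if and only if $D=2\tau$.
\end{thm}

\begin{proof}
Let $f$ and $w$ be as in Section~\ref{sec:proof}. Since $f(\pp)-f(\qq)\le\|\pp-\qq\|_{\KK_0}$ for all points $\pp$ and $\qq$, we have $w\le D$. Equality is attained if we take $\pp,\qq\in\bigcup\K$ at distance $D$ and let the linear part of $f$ be a supporting functional of $\KK_0$ at $\frac1D(\pp-\qq)$. As $[0,w]$ is always covered by intervals of total length $2\tau$, this shows that $D\le2\tau$.

The function $t\mapsto t-\frac{t^2}{4\tau}$ is increasing on $[0,2\tau]$. Thus, for every $f$, (\ref{eq:key}) yields
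\[
w-f(\xx)\ \le\ w-\frac{w^2}{4\tau}\ \le\ D-\frac{D^2}{4\tau}.
\]
This proves (\ref{eq:diameter}), and dividing the radius by $\tau$ gives the upper bound on $\lambda(\K)$. The lower bound holds because a ball containing $\bigcup\K$ has radius at least $D/2$. The last assertion follows from the two bounds.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:diameter}, if $\lambda(\K)\ge1-\varepsilon$, then $D\ge2\tau(1-\sqrt{\varepsilon})$, for every norm and any number of balls. For norms whose unit sphere is of class $C^2$ and has positive curvature, Bezdek and L\'angi \cite{BL25} proved a stability result of a different kind: the centers lie close to a line, with constants depending on the norm and on the radii.
\end{rem}

\begin{rem}
For balls centered at $\xx$, the radius in (\ref{eq:diameter}) cannot be replaced by a smaller function of $D$ and $\tau$. For $D=2\tau$ this is part of Theorem~\ref{thm:diameter}. For $0<D<2\tau$, fix $\vv$ with $\|\vv\|_{\KK_0}=1$, and take the ball $\frac D2\KK_0$ together with $m$ balls of radius $\frac1m\left(\tau-\frac D2\right)$ inside it, whose centers approach $\frac D2\vv$ uniformly as $m\to\infty$. This is an NS-family of diameter $D$ whose radii add up to $\tau$. Its weighted center $\xx$ tends to $\left(1-\frac{D}{2\tau}\right)\frac D2\vv$, so the distance from $\xx$ to the point $-\frac D2\vv$ of the first ball tends to $D-\frac{D^2}{4\tau}$.
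\end{rem}

\end{document}
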